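\documentclass[reqno,english]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\K}{\mathsf K}
\DeclareMathOperator{\ap}{ap}
\DeclareMathOperator{\Fill}{fill}

\begin{document}

\title{On the threshold for shellability of random complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

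\begin{abstract}
We ask for which $p$ the Linial--Meshulam complex $Y\sim\cY_d(n,p)$ is shellable, and for which $p$ it contains a collapsible spanning hypertree. The homotopical obstructions to the first property disappear at $p=n^{-1/2+o(1)}$ in every dimension. For $d\geq3$, those to the second disappear at $p=n^{-1+o(1)}$.

We show that in high dimensions both thresholds are far larger: they are $n^{-\Theta(1/d)}$. Below this range no subdivision of $Y$ is shellable, and every discrete Morse function on $Y$ has polynomially many critical faces of dimension $d-1$, even when $Y$ is homotopy equivalent to a wedge of $d$-spheres. The proof rests on a deterministic compression theorem for collapsible hypertrees.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a question that arises in three settings: shellings, bootstrap percolation in hypergraphs, and discrete Morse theory. Fix $d\geq2$. The Linial--Meshulam complex $\cY_d(n,p)$ of~\cite{LM06,MW} consists of the full $(d-1)$-skeleton on $[n]$, together with each $d$-face independently with probability $p$. We refer to $d$-faces as \emph{cells} and to $(d-1)$-faces as \emph{walls}.

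\begin{question}\label{q:shell}
Call a complex \emph{shellable} if it is pure of dimension $d$, and its cells can be ordered so that each cell after the first meets the union of its predecessors in a nonempty union of walls. For which $p$ is $\cY_d(n,p)$ shellable?
\end{question}

For $d=1$ this would ask when a random graph is connected. Asking instead for a spanning tree leads to a weaker property. A set of cells is \emph{collapsible} (also called $d$-collapsible) if it can be ordered so that each cell has a wall that lies in no earlier cell. Such a set has at most $\binom{n-1}{d}$ cells, and it is a \emph{collapsible hypertree} if equality holds.

\begin{question}\label{q:tree}
For which $p$ does $\cY_d(n,p)$ contain a collapsible hypertree?
\end{question}

In terms of bootstrap percolation, infect some walls, and let any cell of $Y$ with exactly one healthy wall infect that wall. At least $\binom{n-1}{d-1}$ initial walls are needed to infect everything. Question~\ref{q:tree} asks whether that many suffice, when they may be chosen after looking at $Y$. In terms of discrete Morse theory~\cite{Forman}, a collapsible hypertree is present whenever $Y$ has a Morse function without critical walls.

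For $d=2$ the exponent in both questions is $1/2$. Kor\'andi, Peled and Sudakov~\cite{KPS} found a collapsible hypertree for $p\geq(\frac12+\epsilon)n^{-1/2}$, while by Babson, Hoffman and Kahle~\cite{BHK}, $Y$ is not even simply connected for $p\leq n^{-1/2-\epsilon}$.

For $d\geq3$, homotopy says much less. Once $p\geq C_d\log n/n$, the complex is homotopy equivalent to a wedge of $d$-spheres~\cite{HKP,NP}. Shellability passes to links, some of which are random $2$-complexes, so it requires $p\geq n^{-1/2-o(1)}$. But for $p\geq n^{-1/2+\epsilon}$ every link has the homotopy type of a wedge of spheres of the right dimension; that is, $Y$ is homotopy Cohen--Macaulay (see~\S\ref{sec:morse}).

Our main result shows that in high dimensions these obstructions do not locate the thresholds. Write $\alpha_j=(j+1)^{j+1}/j^j$ for the Fuss--Catalan growth rate.

\begin{maintheorem}\label{thm:1}
Let $Y\sim\cY_d(n,p)$ for fixed $d\geq2$.
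\begin{enumerate}[(i)]
\item{}[Subcritical] There is $c=c(d)>0$ such that, if $p\leq n^{-60/d}$ and $n$ is large, then with probability at least $1-e^{-n^c}$ every collapsible set in $Y$ has fewer than $\binom{n-1}{d}-n^c$ cells. On this event $Y$ contains no collapsible hypertree and is not shellable.
\item{}[Supercritical] If $p\geq(1+\epsilon)(\alpha_{d-1}n)^{-1/d}$ for fixed $\epsilon>0$, then with high probability $Y$ is shellable and contains a collapsible hypertree.
\end{enumerate}
\end{maintheorem}

Both thresholds are therefore $n^{-\Theta(1/d)}$. Part~(i) is the new content; part~(ii) is a short deduction from a theorem of Morrison and Noel~\cite{MN}. We determine the exponent only up to an absolute factor. Part~(i) improves on the homotopical lower bounds when $d>120$ for Question~\ref{q:shell}, and when $d>60$ for Question~\ref{q:tree}.

To see where $1/d$ comes from, infect all the walls through one vertex. If the other walls were eventually infected independently with probability $q$, we would have $q\approx p+npq^d$. This has a small solution precisely when $\alpha_{d-1}np^d\leq1$. The difficulty in part~(i) is that it must defeat every initial set, however it is adapted to $Y$.

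The obstruction cannot be removed by subdividing.

\begin{maintheorem}\label{thm:2}
On the event in Theorem~\ref{thm:1}(i), no simplicial subdivision of $Y$ is shellable, and every discrete Morse function on $Y$, or on a subdivision of $Y$, has at least $n^c$ critical walls.
\end{maintheorem}

Thus, for large $d$ and $n^{-1/2+\epsilon}\leq p\leq n^{-60/d}$, a typical complex is homotopy Cohen--Macaulay, and yet none of its subdivisions has a perfect Morse function.

A first moment over all collapsible hypertrees is useless here, as there are $n^{(1-o(1))\binom{n-1}{d}}$ of them~\cite{LP19}. We show instead that each of them has a \emph{part} that can be described with less than $\frac{60}{d}\log_2n$ bits per cell. To find it, we add the cells in order, and consider the first moment at which some chain is hard to describe given its boundary. The cells in a small connected piece of a chain share most of their vertices, and deleting one shared vertex turns the piece into a layer of walls. If many of these layers contain a wall that is nearly determined by a $(d-2)$-face on the boundary of the layer, then a little information about the chain propagates and determines the rest. If not, the layers span many cycles. These cycles are already filled at the moment in question, and their fillings form the compressible part.

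\subsection{Related works}

\subsubsection{Random simplicial complexes}
Our starting point is the work of Lubetzky and Peled~\cite{LuP} on elementary expansions in $\cY_d(n,p)$. They proved that simplices acquire stacked contractions at $p\sim(\alpha_dn)^{-1/d}$, and observed that for $d\geq3$ unrestricted contractions appear much earlier. Theorem~\ref{thm:1} finds a gap of the same kind for two properties in which no shape of triangulation is prescribed. The threshold for all of $Y$ to be collapsible has order $1/n$~\cite{ALLM,AL}. Hypertrees were introduced by Kalai~\cite{Kalai}. Bauer and Rathod~\cite{BR} analyzed simple Morse matchings on random complexes, to explain why heuristics come close to the optimum there. Theorem~\ref{thm:2} bounds the optimum itself from below.

\subsubsection{Hypergraph bootstrap percolation}
The process started from a star was analyzed in~\cite{KPS} for $d=2$, and the theorem of~\cite{MN} covers all $d$. Those results concern an initial set that is not adapted to the random hypergraph. Stopping a process when a witness first becomes large goes back to Aizenman and Lebowitz~\cite{AiL}, and is also used in~\cite{LuP}. Here the stopping rule uses description length in place of size.

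\subsubsection{Incompressibility}
We use the standard incompressibility method~\cite{LV}. Lemma~\ref{lem:typ} is a version of the typization argument of~\cite{HRSV}. In~\S\ref{sec:compress} we minimize a penalized information functional and exploit its local optimality, as is done, for instance, in~\cite{GGMT}.

\subsection{Open problems}
\begin{question}
Are both thresholds $n^{-1/d+o(1)}$ for every $d\geq3$? In particular, is $\cY_3(n,n^{-0.4})$ typically non-shellable?
\end{question}
\begin{question}
Does constructibility, which lies between shellability and the homotopy Cohen--Macaulay property, also have threshold $n^{-\Theta(1/d)}$?
\end{question}

Section~\ref{sec:prel} fixes notation and collects facts on description length. Sections~\ref{sec:sub} and~\ref{sec:super} treat the two regimes. Section~\ref{sec:morse} proves Theorem~\ref{thm:2}, which includes the non-shellability assertion of Theorem~\ref{thm:1}(i).

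\section{Preliminaries}\label{sec:prel}

Asymptotic notation refers to $n\to\infty$ along an infinite set, with $d$ fixed. We write $x^+=\max\{x,0\}$, and $X+r$, $X-r$ for adding and deleting an element.

\subsection{Simplicial complexes}
Cells, walls and \emph{hinges} are the subsets of $[n]$ of sizes $d+1$, $d$ and $d-1$. Homology is taken over $\mathbb F_2$, and chains are identified with sets. A \emph{cycle} is a set of walls with zero boundary; the cycles form a space of dimension $\binom{n-1}{d}$. A set of cells is \emph{independent} if no nonempty subset of it has zero boundary. Collapsible sets are independent. A set is collapsible if and only if each of its nonempty subsets has a wall lying in exactly one cell of that subset.

\subsection{Kolmogorov complexity}
Let $\K(a\mid I)$ be the prefix complexity of a finite object $a$, given $I$ and $n$, \emph{divided by $\log_2n$}. Thus naming a vertex costs $1+o(1)$, and $N$ bits cost $o(N)$. We use the following facts from~\cite{LV}, with errors uniform in $I$.
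\begin{enumerate}[(K1)]
\item $\sum_an^{-\K(a\mid I)}\leq1$. So at most $n^x$ objects have $\K(a\mid I)\leq x$.
\item $\K(a,b\mid I)\leq\K(a\mid I)+\K(b\mid a,I)+o(1)$. Applying a fixed computable map to $a$, or adding information to $I$, raises $\K(a\mid I)$ by at most $o(1)$.
\item If $a,b$ have $O(\log n)$ bits, then $\K(a,b\mid I)=\K(a\mid I)+\K(b\mid a,I)+o(1)$.
\end{enumerate}

Let $V$ be a fixed finite set, and let $a:V\to[n]$ and $I$ depend on $n$. Write $a_X$ for the restriction to $X\subseteq V$. Along a subsequence all the limits $h(X)=\lim\K(a_X\mid I)$ exist. We call $h$ the \emph{profile} of $a$ given $I$. By (K3),
\[
h(X'\mid X):=h(X\cup X')-h(X)=\lim\K(a_{X'}\mid a_X,I)\,.
\]
Hence $h$ is monotone and submodular, and $h(X+r)\leq h(X)+1$.

\begin{lemma}\label{lem:batch}
Let $a_1,\ldots,a_q$ have $O(\log n)$ bits each, and let $q\leq N\leq n^{O(1)}$. Given $I$, some ordering of them has complexity at most
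$\sum_i(\K(a_i\mid I)-\log_nN)^++o(N)$.
\end{lemma}
\begin{proof}
Take shortest programs, pad them to length at least $\lfloor\log_2N\rfloor$, and sort them. Their prefixes of that length form a multiset of size $q$ in a set of size at most $N$, which takes $O(N)$ bits to describe. Write out each remainder along with its length, at $O(\log\log n)$ extra bits.
\end{proof}

The next lemma replaces a single tuple by a regular family. We write $\cA_X=\{b_X:b\in\cA\}$.

\begin{lemma}\label{lem:typ}
Let $a:V\to[n]$ have profile $h$ given $O$, and let $\cU\ni a$ be a set of maps $V\to[n]$ computable from $O$. Along a subsequence there are $\cA\subseteq\cU$, a constant $\gamma>0$, and a string $L_\psi$ for each positive value $\psi$ of $h$, with these properties.
\begin{enumerate}[(1)]
\item $|\cA_X|=n^{h(X)+o(1)}$. For $X\subseteq X'$, each member of $\cA_X$ has at most $n^{h(X'\mid X)+o(1)}$ extensions in $\cA_{X'}$.
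\item $\K(L_\psi)\leq n^{\psi-\gamma}$.
\item All $b\in\cA$ have, uniformly, the same profile $u_\psi$ given $L_\psi$. We have $u_\psi(X)\geq h(X)$, with equality if $h(X)<\psi$. Also, $u_\psi(X'\mid X)$ is non-increasing in $\psi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cA^0$ consist of the $b\in\cU$ with $\K(b_{X'}\mid b_X,O)\leq\K(a_{X'}\mid a_X,O)$ for all $X\subseteq X'$. It satisfies the upper bounds in (1), by (K1). It contains $a$, and it can be enumerated from $O$ and $O(\log\log n)$ further bits. Therefore $|\cA^0|\geq n^{h(V)-o(1)}$.

Let $L_\psi$ list the sets $\cA^0_X$ with $h(X)<\psi$. This gives (2). The vector of all the values $\K(b_X\mid L_\psi)$ has $(\log n)^{O(1)}$ possibilities; let $\cA$ be a largest class of $\cA^0$ on which it is constant. Dividing $|\cA|$ by the bound on the number of extensions completes (1). Now $u_\psi\geq h$ by (1) and (K1). If $h(X)<\psi$, then $b_X$ can be named by its place in $L_\psi$, which gives equality. Finally, $L_{\psi'}$ determines $L_\psi$ for $\psi'>\psi$.
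\end{proof}

\section{The subcritical regime}\label{sec:sub}

This section proves the following deterministic statement.

\begin{theorem}\label{thm:compress}
For each $d\geq2$ there is $c>0$ such that, for large $n$, every collapsible set $T$ of at least $\binom{n-1}{d}-n^c$ cells has a subset $U$ with
\begin{equation}\label{eq:U}
\K(U)<\tfrac{60}{d}|U|-n^c\,.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:sub}
If $p\leq n^{-60/d}$, then $\cY_d(n,p)$ contains such a set $T$ with probability at most $n^{-n^c}$.
\end{corollary}
\begin{proof}
A set $U$ satisfying~\eqref{eq:U} is present with probability $p^{|U|}\leq n^{-\K(U)-n^c}$. Sum over $U$ using (K1).
\end{proof}

If $d<60$, then $U=T$ works in Theorem~\ref{thm:compress}, as Lemma~\ref{lem:batch} gives $\K(T)\leq(1+o(1))|T|$. So assume $d\geq60$, and put
\[
\mu=\frac{13}{d}\,,\quad\eta=\frac{15}{d}\,,\quad m=\Big\lfloor\frac d{13}\Big\rfloor+1\,,\quad k=m+1+\frac7\eta\,,\quad\ell=d+2-m-k\,.
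\]
Since $\ell\geq\frac{74}{195}d-1$, we have
\begin{equation}\label{eq:param}
\mu m>1\qquad\text{and}\qquad\mu\ell>4\,.
\end{equation}

\begin{definition}[clusters]
A \emph{pairing} of a set of cells $W$ splits, for each wall $\sigma$, the cells of $W$ containing $\sigma$ into pairs, leaving one cell unpaired exactly when $\sigma\in\partial W$. Joining paired cells gives a simple graph $G$ on $W$ with degrees at most $d+1$. A \emph{cluster} is a nonempty set $A$ of at most $m$ cells that is connected in $G$. Its \emph{apexes} are the vertices of $\ap(A)=\bigcap_{\tau\in A}\tau$; there are at least $d+2-m$ of them. An \emph{exit} of $A$ is a pair $(\tau,\sigma)$, where $\sigma$ is a wall of $\tau\in A$ across which $\tau$ is not paired with a cell of $A$.
\end{definition}

\begin{definition}[markings]
A \emph{marking} of \emph{load} $D$ is a set of pairs (wall, hinge of that wall) in which each hinge occurs at most $D$ times. An apex $r$ of a cluster $A$ is \emph{open} if $A$ has an exit $(\tau,\sigma)$ such that $r\in\sigma$ and $(\tau-r,\sigma-r)$ is marked. Otherwise $r$ is \emph{closed}.
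\end{definition}

In the open case $\tau=\sigma\cup(\tau-r)$, so one who knows the marking can recover $\tau$ from $\sigma$ and $r$, up to $D$ choices. The proof has two ingredients.

\begin{proposition}\label{prop:A}
Let $W\neq\emptyset$ be independent. Suppose that it has a pairing, and a marking of load $n^{o(1)}$, for which every cluster has at most $k$ closed apexes. Then
\[
\K(W\mid\partial W)\leq\big(\tfrac{29}{d}+o(1)\big)|W|\,.
\]
\end{proposition}

Independence alone would not suffice. The suspension of an incompressible hypertree of dimension $d-1$ has complexity about $1/2$ per cell, even given its boundary.

For a set of cells $T$, let $N(T)$ be the set of their walls. For $F\subseteq N(T)$, let $\Fill_T(F)$ be the union of all $U\subseteq T$ with $\partial U\subseteq F$.

\begin{proposition}\label{prop:B}
Let $T$ be independent and $s=n^{o(1)}$. Assume the following.
\begin{enumerate}[{\rm(H1)}]
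\item The boundaries of subsets of $T$ have codimension at most $s$ in the space of cycles contained in $N(T)$.
\item $\K(F)\geq\eta\,|\Fill_T(F)|-o(|F|)-s$, uniformly over $F\subseteq N(T)$.
\end{enumerate}
Let $W$ be any set of cells with a pairing. Then there is a marking of load $n^{o(1)}$ for which, when $n$ is large, every cluster of $W$ that is contained in $T$ has at most $k$ closed apexes.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:A} via optimal side information}\label{sec:compress}
It suffices to prove the bound along a subsequence of any given sequence. Put $f=|W|$. For a string $I$ and a vertex set $X$, define
\[
u_I(X)=\K(X\mid I,\partial W)-\log_nf\,,\qquad J(I)=\K(I\mid\partial W)+\mu\sum_{\tau\in W}u_I(\tau)\,.
\]
Only finitely many strings have $J$ below a given value, so $J$ has a minimizer $I$. Write $u=u_I$.

\begin{claim}\label{clm:J}
$J(I)\leq(\frac{29}{d}+o(1))f$.
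\end{claim}
\begin{proof}
Add to $G$ a root, joined to every cell that is unpaired across some wall. The new graph is connected, since $W$ is independent. Start with $S$ consisting of the root. While some cell is at distance $3$ from $S$, add it to $S$, together with the two intermediate cells of a shortest path. The cells chosen at distance $3$ have disjoint closed neighborhoods, each of size $d+2$. So $S$ ends with at most $3f/(d+2)$ cells.

Let $I_0$ list these cells. Exploring $S$ from the walls of $\partial W$ takes one vertex per cell and $O(f)$ further bits, so $\K(I_0\mid\partial W)\leq3f/d+o(f)$. Every cell of $W$ is obtained from a cell of $S$ or a wall of $\partial W$ by naming at most two vertices and $O(1)$ bits. Hence $u_{I_0}(\tau)\leq2+o(1)$, and $J(I_0)\leq(3/d+2\mu+o(1))f$.
\end{proof}

For a cluster $P$, let $P^+$ consist of $P$ and its neighbors in $G$.

\begin{claim}\label{clm:local}
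For each fixed $\gamma>0$, only $o(f)$ cells $\tau\in W$ satisfy any of the following.
\begin{enumerate}[(a)]
\item $u(\tau)<-\gamma$.
\item For some wall $\sigma\subset\tau$ and $r\in\sigma$, the pair $(\tau-r,\sigma-r)$ is marked, $u(\sigma-r)<-\gamma$, and $u(\tau)>u(\sigma)+\gamma$.
\item $\tau$ lies in a cluster $P$ whose vertex set $X$ satisfies
$\mu\sum_{\tau'\in P^+}u(X\cap\tau')^+>u(X)^++\gamma$.
\end{enumerate}
\end{claim}
\begin{proof}
By (K1), at most $fn^{-\gamma}$ sets have $u<-\gamma$. This handles (a).

For (b), append to $I$ all the marked pairs whose hinge has $u<-\gamma$. This costs $o(f)$. It lowers $u(\tau)$ to at most $u(\sigma)+o(1)$ for each cell in (b), and raises no value of $u$ by more than $o(1)$. By minimality there are $o(f)$ such cells.

Suppose $\Omega(f)$ cells satisfy (c) along a subsequence. Degrees are bounded, so there are $\Omega(f)$ clusters as in (c) whose sets $P^+$ are disjoint. Append a list of their vertex sets to $I$. By Lemma~\ref{lem:batch} with $N=f$, this costs at most $\sum_Pu(X)^++o(f)$. Afterwards $X\cap\tau'$ can be named at cost $\log_nf+o(1)$. So, by (K3), $u(\tau')$ drops by at least $u(X\cap\tau')^+-o(1)$ for each $\tau'\in P^+$. Thus $J$ drops by $\Omega(f)$, a contradiction.
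\end{proof}

Pass to a subsequence on which the empirical distribution of the bounded numbers $u(\tau)$, $\tau\in W$, converges. By (a) the limit is supported on $[0,\infty)$. Let $x$ be the largest point of its support. If $x=0$, then $\sum_\tau|u(\tau)|=o(f)$, and Lemma~\ref{lem:batch} gives
\[
\K(W\mid\partial W)\leq\K(I\mid\partial W)+o(f)=J(I)+o(f)\,.
\]
By Claim~\ref{clm:J}, it remains to rule out $x>0$.

Suppose $x>0$. For each $\gamma>0$, a positive proportion of the cells have $u>x-\gamma$. Only $o(f)$ cells are within distance $m$ of a cell that has $u>x+\gamma$ or is listed in Claim~\ref{clm:local}. Let $\gamma\to0$ slowly, and pick $\tau_0$ in the former set and not in the latter. Along a subsequence, the ball of radius $m$ about $\tau_0$ has a fixed isomorphism type (including its pairing and marks), and $u$ converges on every set of its vertices. From now on $u$ denotes this limit. It is monotone and submodular, and in the ball:
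\begin{enumerate}[(P1)]
\item $0\leq u(\tau)\leq x=u(\tau_0)$ for each cell $\tau$.
\item $u(\sigma)\leq0$ for each $\sigma\in\partial W$, because $|\partial W|=O(f)$.
\item If $(\tau-r,\sigma-r)$ is marked and $u(\tau)>u(\sigma)$, then $u(\sigma-r)\geq0$.
\item $\mu\sum_{\tau\in P^+}u(X\cap\tau)^+\leq u(X)$ for each cluster $P\ni\tau_0$ with vertex set $X$.
\end{enumerate}
We will construct a cluster that violates (P4). Call $u(\sigma)$ the \emph{weight} of an edge or exit across $\sigma$.

\smallskip\noindent\emph{Step 1: growing the cluster.}
Start from $P=\{\tau_0\}$. While $|P|<m$ and $P$ has an exit of positive weight, add the cell across an exit of largest weight. That cell exists by (P2). If the process reaches $m$ cells, let $\lambda_0$ be the least weight used; otherwise let $\lambda_0=0$. In either case
\begin{equation}\label{eq:inside}
\sum_{\tau\in P}u(\tau)\geq m\lambda_0\,.
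\end{equation}

For $0<\lambda<x$, let $P_\lambda$ be the graph formed by the cells of $P$ with $u>\lambda$ and the edges of weight greater than $\lambda$ between them. Call a component of $P_\lambda$ \emph{sealed} if all its exits have weight at most $\lambda$.

At most one component is not sealed. Indeed, let $P'$ be the cluster just before the last step that used a weight at most $\lambda$, or $P'=\emptyset$ if there was no such step. All exits of $P'$ have weight at most $\lambda$, so every component that meets $P'$ is sealed. The cells of $P\setminus P'$ are joined to one another by edges of larger weight. The component of $\tau_0$ is sealed whenever $\lambda\geq\lambda_0$: either $\tau_0\in P'$, or the process stopped early and every component is sealed.

\smallskip\noindent\emph{Step 2: bounding its cost.}
Expose the vertex set $X$ of $P$ in stages, and call a cell \emph{known} when all its vertices are exposed. First expose $\tau_0$, and declare its component in $P_\lambda$ \emph{paid} for every $\lambda\in(0,x)$. While $P$ has an unknown cell, take an edge of largest weight that joins a known cell of $P$ to an unknown cell $\tau\in P$. Its wall $\sigma$ has positive weight. Expose $\tau$, and declare its component in $P_\lambda$ paid for every $\lambda\in[u(\sigma),u(\tau))$. By submodularity, the value of $u$ on the exposed set grows by at most $u(\tau)-u(\sigma)$.

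Just before a component of $P_\lambda$ is paid, no edge of $P_\lambda$ joins a known cell to an unknown one. Therefore:
\begin{equation}\label{eq:paid}
\begin{gathered}
\text{just before a component of $P_\lambda$ is paid, none of its cells is known,}\\
\text{and every cell in a previously paid component of $P_\lambda$ is known.}
\end{gathered}
\end{equation}
Let $\Gamma$ be the integral over $\lambda\in(0,x)$ of the number of components of $P_\lambda$ that are both paid and sealed. By Step~1, $u(X)\leq x+\Gamma$ and $\Gamma\geq x-\lambda_0$. Hence
\begin{equation}\label{eq:cost}
0<u(X)\leq\lambda_0+2\Gamma\,.
\end{equation}

\smallskip\noindent\emph{Step 3: charging its neighbors.}
Let $A$ be a paid and sealed component of $P_\lambda$. It is a cluster, and $\ap(P)\subseteq\ap(A)$. So at least $\ell$ vertices $r\in\ap(P)$ are open for $A$. For each of them take an exit $(\tau,\sigma)$ of $A$ with $r\in\sigma$ and $(\tau-r,\sigma-r)$ marked. Then $u(\sigma)\leq\lambda<u(\tau)$, so $u(\sigma-r)\geq0$ by (P3). By submodularity,
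\[
u(\tau-r)\geq u(\sigma-r)+u(\tau)-u(\sigma)>0\,.
\]
By (P2), $\tau$ is paired across $\tau-r$ with some cell $\tau^*$. We say that $A$ \emph{charges} $\tau^*$ at level $\lambda$. The only apex of $P$ missing from $\tau^*$ is $r$. So $\tau^*\in P^+\setminus P$, and $\tau^*$ determines $r$.

Fix a charged cell $\tau^*$ and put $Z=X\cap\tau^*$. For any charge to it we have $\sigma-r\subseteq Z$ and $\tau\subseteq Z+r$. Submodularity gives
\[
u(Z+r)-u(Z)\leq u(\sigma)-u(\sigma-r)\leq\lambda<u(Z+r)\,.
\]
So the levels at which $\tau^*$ is charged lie in an interval of length $u(Z)$. At any one level it is charged at most twice. Indeed, the charging cells lie in the $(d+2)$-set $\tau^*+r$, and any two of them cover this set, so a third would contradict~\eqref{eq:paid}. It follows that
\[
\ell\,\Gamma\leq2\sum_{\tau^*\in P^+\setminus P}u(X\cap\tau^*)^+\,.
\]
Together with~\eqref{eq:inside} and (P4), this gives $\mu m\lambda_0+\frac12\mu\ell\,\Gamma\leq u(X)$. That contradicts~\eqref{eq:param} and~\eqref{eq:cost}.\qed

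\subsection{Proof of Proposition~\ref{prop:B}}
Let $O$ encode $T$, $W$ and the pairing. Fix $\epsilon>0$, and mark a pair $(\sigma,\rho)$ if $\K(\sigma\mid\rho,O)\leq\epsilon$. By (K1) the load is at most $n^\epsilon$. We show that this marking has the required property for large $n$. The proposition then follows on letting $\epsilon\to0$ slowly.

Suppose instead that, along a subsequence, some cluster contained in $T$ has more than $k$ closed apexes. We may fix its isomorphism type. Thus we have a fixed family $A$ of $(d+1)$-subsets covering a fixed set $V$, with a connected graph on $A$, and an injection $a:V\to[n]$ that carries $A$ to the cluster. The closed apexes form a fixed set $R\subseteq V$ with $|R|>k$.

Let $h$ be the profile of $a$ given $O$, and let $\omega=h(V)$. Given $O$, any cell of the cluster determines $a$ up to $O(1)$ choices. Hence
\begin{equation}\label{eq:closed}
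\begin{aligned}
h(\tau)&=\omega&&\text{for }\tau\in A,\\
h(\sigma-r)&<h(\tau-r)&&\text{for exits $(\tau,\sigma)$ of $A$ and }r\in R\cap\sigma.
\end{aligned}
\end{equation}
For distinct $r,r'\in R$, the pair $(\tau,\tau-r')$ is an exit of $A$. So
\begin{equation}\label{eq:hinge}
0\leq h(\tau-r-r')<h(\tau-r)\leq\omega\,.
\end{equation}
For a connected $S\subseteq A$ and $r\in R$, the set of walls $\{\tau-r:\tau\in S\}$ is the \emph{$r$-layer} of $S$. Contributions of paired cells cancel in its boundary, so
\begin{equation}\label{eq:layer}
\partial\{\tau-r:\tau\in S\}\subseteq\{\sigma-r:(\tau,\sigma)\text{ is an exit of }S,\ r\in\sigma\}\,.
\end{equation}

Suppose $\tau',\tau\in A$ are paired across $\sigma$, and $h(\tau-r)=h(\sigma-r)$ for some $r\in R$. Then draw an \emph{$r$-arc} from $\tau'$ to $\tau$, and call $h(\tau-r)$ its \emph{level}. An arc is \emph{low} if its level is less than $\omega$. A wall $\tau-r$, with $\tau\in A$ and $r\in R$, is \emph{high} if $h(\tau-r)=\omega$. A \emph{source} of a digraph is a strongly connected component that no arc enters from outside. A \emph{block} is a source of the digraph of low arcs on $A$. For a block $B$, let $R(B)$ be the set of $r\in R$ for which the $r$-layer of $B$ contains a high wall.

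We will apply Lemma~\ref{lem:typ} with $\cU$ the set of injections $b:V\to[n]$ such that $b(\tau)\in T$ for all $\tau\in A$. By part (3) of that lemma and submodularity,
\begin{equation}\label{eq:arc}
u_\psi(\tau\mid\tau')=0\quad\text{for every arc $\tau'\to\tau$ of level less than $\psi$.}
\end{equation}
The next two claims give $|R|\leq m+1+7/\eta=k$, a contradiction.

\begin{claim}\label{clm:high}
Some block $B$ has $|R(B)|\leq6/\eta$.
\end{claim}
\begin{proof}
Let $q=\min_B|R(B)|$. Apply Lemma~\ref{lem:typ} to get $\cA$, and put $u=u_\omega$. By~\eqref{eq:closed} and~\eqref{eq:hinge}, $\omega\leq u(\tau)\leq\omega+2$ for all $\tau\in A$. The \emph{closure} of $X\subseteq V$ is its least superset that contains the head of a low arc whenever it contains the tail. By~\eqref{eq:arc}, taking the closure does not change $u$.

Choose a block $B_1$, and let $X_1$ be the closure of its vertex set. Then $u(X_1)\leq\omega+2$. Given $X_{i-1}\neq V$, choose a cell $\tau\not\subseteq X_{i-1}$ adjacent to a cell inside $X_{i-1}$. Choose a block $B_i$ from which $\tau$ can be reached by low arcs. No cell of $B_i$ lies inside $X_{i-1}$, for otherwise $\tau$ would. Let $Z\supseteq\tau$ be the closure of the vertex set of $B_i$, and let $X_i$ be the closure of $X_{i-1}\cup Z$. Then
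\[
u(X_i)\leq u(X_{i-1}\cup\tau)+u(Z)-u(\tau)\leq u(X_{i-1})+3\,.
\]
If this ends with $X_j=V$, then
\begin{equation}\label{eq:3j}
u(V)\leq\omega+3j\,.
\end{equation}

For $b\in\cA$ and $r\in R$, let $z_{b,r}\subseteq N(T)$ be the image under $b$ of the $r$-layer of $A$. By~\eqref{eq:closed} and~\eqref{eq:layer}, the boundaries of all these chains use at most $n^{\omega-\Omega(1)}$ hinges. By (H1), the chains span a space of dimension at most $n^{\omega-\Omega(1)}$ modulo the boundaries of subsets of $T$. Choose a basis from among them, and let $F_0$ be the union of its members. Then $|F_0|\leq n^{\omega-\Omega(1)}$, and for all $b,r$ there is $U_{b,r}\subseteq T$ with
\[
\partial U_{b,r}+z_{b,r}\subseteq F_0\,.
\]
By Lemma~\ref{lem:typ}(1), a given wall is the image of a high wall for only $n^{o(1)}$ maps $b$. So, after discarding a vanishing proportion of $\cA$, no image of a high wall lies in $F_0$.

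Fix $b$. To each high wall $\tau-r$, assign a cell of $\bigcup_{r'}U_{b,r'}$ that contains $b(\tau-r)$. One exists, since $b(\tau-r)\in\partial U_{b,r}$. We can arrange that, for each $\tau$, the assigned cell is $b(\tau)$ for at most one $r$. Indeed, if $b(\tau)\in U_{b,r_0}$ and $r\neq r_0$, then $b(\tau-r)\notin\partial U_{b,r_0}$, so this wall lies in a second cell of $U_{b,r_0}$.

For each $i\leq j$, select $q$ high walls from distinct layers of $B_i$. They lie inside $X_i$. For $i\geq2$ they do not lie inside $X_{i-1}$, since $R\subseteq X_1$. Two selected walls $\tau-r$ and $\tau'-r'$ with the same index $i$ are assigned different cells, because their union contains both $\tau$ and $\tau'$. Also, no cell is assigned to selected walls with three different indices, because the first two walls already cover that cell. Hence at least $jq/2$ distinct cells are assigned for $b$.

A given cell is assigned for only $n^{o(1)}$ maps $b$. So we can choose $\cB\subseteq\cA$ of size $n^{\omega-o(1)}$ whose members have disjoint sets of assigned cells. Let $F$ be the union of $F_0$ and the chains $z_{b,r}$ with $b\in\cB$, $r\in R$. Then
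\[
|F|=O(|\cB|)\qquad\text{and}\qquad|\Fill_T(F)|\geq\tfrac12jq|\cB|\,.
\]
To describe $F$, give $F_0$ and $L_\omega$ at cost $o(|\cB|)$, and then give $\cB$ using Lemma~\ref{lem:batch}. By~\eqref{eq:3j}, $\K(F)\leq(3j+o(1))|\cB|$. Now (H2) yields $\eta jq/2\leq3j$.
\end{proof}

\begin{claim}\label{clm:low}
Every block $B$ has $|R\setminus R(B)|\leq m+1+1/\eta$.
\end{claim}
\begin{proof}
For $\lambda<\omega$, let $D_\lambda$ be the digraph of arcs of level at most $\lambda$. Each source of $D_\lambda$ contains a source of $D_{\lambda'}$ for $\lambda'<\lambda$. So there is $\tau_0\in B$ that lies in a source of $D_\lambda$ for every $\lambda<\omega$. Grow a directed spanning tree of $B$ from $\tau_0$, always adding an arc of least level that leads to a new cell of $B$. If a cell reaches $\tau_0$ in $D_\lambda$, then it lies in the same source as $\tau_0$. Hence it is reached from $\tau_0$ by tree arcs of level at most $\lambda$.

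Let $Q$ be the set of $r\in R\setminus R(B)$ for which the tree has no $r$-arc. The tree has at most $m-1$ arcs, so it suffices to prove $|Q|\leq2+1/\eta$.

For $r\in Q$, choose a source $S_r$ of the digraph of $r$-arcs from which $\tau_0$ is reached by $r$-arcs. Every $r$-arc with head in $B$ is low, so $S_r\subseteq B$. Let $Z_r=\bigcup_{\tau\in S_r}(\tau-r)$ and $\psi_r=h(Z_r)$. Along any $r$-arc $\tau'\to\tau$ we have $h(\tau-r\mid\tau'-r)=0$. This gives (a) and (b) below, and also $\psi_r<\omega$. Item (c) follows from~\eqref{eq:closed} and the fact that no $r$-arc enters $S_r$.
\begin{enumerate}[(a)]
\item $h(Z_r\mid\tau-r)=0$ for all $\tau\in S_r$, and $h(\tau_0-r\mid Z_r)=0$.
\item Every cell of $S_r$ is reached from $\tau_0$ by tree arcs of level at most $\psi_r$.
\item $h(\sigma-r)<\psi_r$ for every exit $(\tau,\sigma)$ of $S_r$ with $r\in\sigma$. In particular $\psi_r>0$.
\end{enumerate}

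\smallskip\noindent\emph{Separating the levels.}
We now enlarge $O$ so that (a)--(c) persist, the $\psi_r$ become distinct, and the levels in (b) become strictly less than $\psi_r$.

Fix a large integer $t$, and cut the binary expansion of $a(r)$ into $t$ nearly equal segments. Since $h(r\mid Z_r)=\omega-\psi_r$, some segment has complexity at least $(\omega-\psi_r)/t-o(1)$ given $(a_{Z_r},O)$. The complexities of consecutive prefixes differ by $o(1)$. So for any $0<\delta_r<(\omega-\psi_r)/t$, this segment has a prefix $\xi_r$ with
\[
\K(\xi_r\mid a_{Z_r},O)\to\delta_r\,.
\]
Choose the $\delta_r$ so that the numbers $\psi_r+\delta_r$ are distinct, and put $\xi=(\xi_r)_{r\in Q}$. Along a subsequence, let $\kappa=\lim\K(\xi\mid O)$, and let $h'$ be the profile of $a$ given $(O,\xi)$. By (K3),
\[
h'(X)=h(X)+\lim\K(\xi\mid a_X,O)-\kappa\,.
\]
Each $\xi_r$ is determined by $a(r)$ and $O(\log\log n)$ bits. So $h'(Z_r)=\psi_r+\delta_r-\kappa$, while $h'(X)=h(X)-\kappa$ whenever $Q\subseteq X$. The latter applies to the wall and the hinge that define any tree arc. Thus tree arcs remain arcs, and (b) becomes strict. Extra conditioning preserves (a). Finally $|h'-h|\leq|Q|/t$, so (c) persists for large $t$.

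Rename $(O,\xi)$, $h'$ and $h'(Z_r)$ as $O$, $h$ and $\psi_r$. Apply Lemma~\ref{lem:typ} to the new $O$.

\smallskip\noindent\emph{Each layer is expensive.}
We claim that, for $r\in Q$ and $\psi=\psi_r$,
\begin{equation}\label{eq:gap}
u_\psi(Z_r)\geq\psi+\eta\,.
\end{equation}
Each member of $\cA_{Z_r}$ maps the $r$-layer of $S_r$ to a nonempty chain in $N(T)$. By (a), a given wall occurs in the chains of only $n^{o(1)}$ members. Choose $\cB\subseteq\cA_{Z_r}$ of size $n^{\psi-o(1)}$ whose chains are disjoint, and let $F$ be their union. These chains are linearly independent. By (c) and~\eqref{eq:layer}, their boundaries use at most $n^{\psi-\Omega(1)}$ hinges. By (H1), the space $\{U\subseteq T:\partial U\subseteq F\}$ therefore has dimension at least $(1-o(1))|\cB|$. So $|\Fill_T(F)|\geq(1-o(1))|\cB|$. On the other hand, giving $L_\psi$ and then using Lemma~\ref{lem:batch} shows that
\[
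\K(F)\leq\big(u_\psi(Z_r)-\psi+o(1)\big)|\cB|\,.
\]
Since $|F|=O(|\cB|)$, (H2) yields~\eqref{eq:gap}.

\smallskip\noindent\emph{Adding up.}
Order $Q=\{r_1,\ldots,r_q\}$ by increasing $\psi_r$, and assume $q\geq2$. Write $\psi_i$, $Z_i$ for $\psi_{r_i}$, $Z_{r_i}$, and $u_i$ for $u_{\psi_i}$. By the strict form of (b) and~\eqref{eq:arc}, $u_i(Z_i\mid\tau_0)=0$. So for $i<q$, Lemma~\ref{lem:typ}(3) and~\eqref{eq:gap} give
\[
u_{i+1}(\tau_0)\leq u_{i+1}(Z_i)+u_i(\tau_0\mid Z_i)=\psi_i+u_i(\tau_0)-u_i(Z_i)\leq u_i(\tau_0)-\eta\,.
\]
By (a), $h(\tau_0-r_1)\leq\psi_1<\psi_2$, so $u_2(\tau_0)\leq h(\tau_0-r_1)+1\leq h(\tau_0)+1$. As $u_q(\tau_0)\geq h(\tau_0)$, we conclude that $(q-2)\eta\leq1$.
\end{proof}

This completes the proof of Proposition~\ref{prop:B}.

\subsection{Proof of Theorem~\ref{thm:compress}}
Suppose that no $c>0$ works. Then, for an infinite set of $n$ and some $s=n^{o(1)}$, there is a collapsible set $T$ with $|T|\geq\binom{n-1}{d}-s$ and
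\begin{equation}\label{eq:incomp}
\K(U)\geq\tfrac{60}{d}|U|-s\qquad\text{for all }U\subseteq T\,.
\end{equation}
Order its cells as $\tau_1,\tau_2,\ldots$, so that $\tau_i$ has a wall $\sigma_i$ in no earlier cell. Put $T_i=\{\tau_1,\ldots,\tau_i\}$.

Call a nonempty $W\subseteq T$ \emph{hard} if $\K(W\mid\partial W)>\frac{30}{d}|W|$. The set $T$ is hard for large $n$, by~\eqref{eq:incomp}, because $\partial T$ is described by $\binom nd=O(|T|)$ bits. Let $t$ be least such that $T_t$ contains a hard set $W$. Then $\tau_t\in W$.

We check the hypotheses of Proposition~\ref{prop:B} for $T_{t-1}$. The boundaries of subsets of $T$ have codimension at most $s$ among all cycles. If $\tau_i$ is the last cell of $U\subseteq T$, then $\sigma_i\in\partial U$. So $\partial U\subseteq N(T_{t-1})$ forces $U\subseteq T_{t-1}$. This proves (H1).

For (H2), let $F\subseteq N(T_{t-1})$ have nonempty fill. A uniformly random member of the vector space $\{U\subseteq T_{t-1}:\partial U\subseteq F\}$ contains each cell of $\Fill_{T_{t-1}}(F)$ with probability $1/2$. So some member $U$ contains at least half of these cells. This $U$ is not hard, and $\partial U$ is described by $F$ and $|F|$ bits. By~\eqref{eq:incomp},
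\[
\tfrac{60}{d}|U|-s\leq\K(U)\leq\K(F)+o(|F|)+\tfrac{30}{d}|U|\,,
\]
which gives (H2) with $\eta=15/d$.

Fix any pairing of $W$, and take the marking provided by Proposition~\ref{prop:B}. Mark in addition every pair whose wall lies in $\tau_t$. This raises the load by at most $2$. A cluster that avoids $\tau_t$ lies in $T_{t-1}$, so it has at most $k$ closed apexes. A cluster that contains $\tau_t$ has the exit $(\tau_t,\sigma_t)$, so all its apexes in $\sigma_t$ are open, and at most one apex is closed. Proposition~\ref{prop:A} now gives $\K(W\mid\partial W)\leq(\frac{29}{d}+o(1))|W|$. This contradicts the hardness of $W$.\qed

\section{The supercritical regime}\label{sec:super}

We use the following special case of a theorem of Morrison and Noel. In a hypergraph, let any edge with exactly one healthy vertex infect that vertex.

\begin{theorem}[{\cite[Thm.~1.3]{MN}}]\label{thm:MN}
Fix $r\geq3$ and $b>0$, and let $a>0$ satisfy $a^{r-1}>(r-2)^{r-2}/(r-1)^{r-1}$. Let $\cH$ be an $r$-uniform, $\Delta$-regular hypergraph on at most $\Delta^b$ vertices, in which any two vertices lie in at most one edge. Independently retain each edge, and infect each vertex, with probability $a\Delta^{-1/(r-1)}$. Then, with probability tending to $1$ as $\Delta\to\infty$, the retained edges spread the infection to every vertex.
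\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:1}(ii)]
We use induction on $d$. The link of the vertex $n$ is distributed as $\cY_{d-1}(n-1,p)$. With high probability it is a shellable $(d-1)$-complex: for $d=2$ it is a connected graph, and for $d>2$ we have $p\gg n^{-1/(d-1)}$. Coning a shelling of the link gives a shelling of the cells that contain $n$.

Let $\cH$ have as its vertices the walls in $[n-1]$, and as its edges the boundaries of the cells in $[n-1]$. It meets the conditions of Theorem~\ref{thm:MN} with $r=d+1$ and $\Delta=n-1-d$. Infect the walls in the link of $n$, and retain the edges that come from cells of $Y$. All these choices are independent and have probability $p$. By Theorem~\ref{thm:MN} and monotonicity, every wall becomes infected with high probability.

Continue the shelling with the cells that spread the infection, one for each newly infected wall, in the order of infection. Each meets its predecessors in exactly the union of $d$ of its walls. All walls are then present, so the remaining cells may be added in any order. Hence $Y$ is shellable.

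In a shelling, the cells that bring a new wall form a collapsible set, and the other cells number $\beta_d(Y)$. Moreover $\beta_{d-1}(Y)=0$ (see~\cite{Bjorner}). If $f_d(Y)$ is the number of cells, then rank--nullity gives, for any complex with a full $(d-1)$-skeleton,
\begin{equation}\label{eq:euler}
f_d(Y)-\tbinom{n-1}{d}=\beta_d(Y)-\beta_{d-1}(Y)\,.
\end{equation}
So the collapsible set is a hypertree.
\end{proof}

\section{A closer look at the subcritical regime}\label{sec:morse}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Suppose that every collapsible set in $Y$ has fewer than $\binom{n-1}{d}-n^c$ cells. Let $Y'$ be $Y$ or a subdivision of it, and write $\beta_i$ for their common Betti numbers.

Suppose that deleting $g$ cells of $Y'$ leaves a collapsible set. Then deleting the at most $g$ cells of $Y$ that contain them also leaves a collapsible set. Otherwise some nonempty family of remaining cells would have no wall of degree one, and the same would hold for its subdivision. By~\eqref{eq:euler}, it follows that
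\begin{equation}\label{eq:g}
g>\beta_d-\beta_{d-1}+n^c\,.
\end{equation}

If $Y'$ were shellable, we would have $\beta_{d-1}=0$ and could take $g=\beta_d$, contradicting~\eqref{eq:g}.

Now take a discrete Morse function on $Y'$ with $g_i$ critical $i$-faces. Its gradient matching is acyclic, so its non-critical cells form a collapsible set, and~\eqref{eq:g} holds with $g=g_d$. The top boundary map of the Morse complex~\cite{Forman} has rank $g_d-\beta_d$, and this rank is at most $g_{d-1}-\beta_{d-1}$. Therefore $g_{d-1}>n^c$.
\end{proof}

Together with Corollary~\ref{cor:sub}, this also completes the proof of Theorem~\ref{thm:1}(i).

It remains to justify the statement in the introduction that $Y$ is homotopy Cohen--Macaulay with high probability when $p\geq n^{-1/2+\epsilon}$. For $0\leq j\leq d$, the link of a set of $d-j$ vertices is distributed as $\cY_j(n-d+j,p)$. At density $p/\lceil\log^2n\rceil$, such a complex is $(j-1)$-connected with probability at least $1/2$. This is classical for $j\leq1$, and follows from~\cite{KPS} for $j=2$, and from~\cite{HKP} and the Hurewicz theorem for $j\geq3$. The property is monotone, and the link contains a union of $\lceil\log^2n\rceil$ independent complexes of that density. So it fails with probability at most $2^{-\log^2n}$, and a union bound over the $O(n^d)$ links finishes the argument.

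\end{document}
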